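\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\bt}{\mathrm{b}}
\DeclareMathOperator{\TV}{TV}

\title{The Exact Sample Complexity of Sequential Identity and Closeness Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples does a sequential test save when the alphabet is large? We consider testing whether two distributions on $\{1,\dots,n\}$ are equal or $\eps$-far, with error probability $\delta$. Fawzi, Flammarion, Garivier and Oufkir found a saving of a factor $4$ for small $n$, and bounds up to constants for general $n$. We determine the batch and sequential sample complexities of identity and closeness testing up to a factor $1+o(1)$ as $\eps,\delta\to0$, uniformly over all $n\ge2$. For closeness the saving is $4$, then $2$, then $4^{1/3}$ as the alphabet grows. We also determine the cost of not knowing the true distance $d$, which is smaller than previously stated. For constant $\delta$, a single closeness tester stops after $\mathcal O(n^{2/3}/d^{4/3})$ samples for every $d\ge n^{-1/4}$, without any iterated logarithm.
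\end{abstract}

\section{Introduction}

Two sources emit letters from the same finite alphabet. How long must we listen before deciding whether they follow the same law, and what do we gain if we may choose when to stop?

Let $p$ and $q$ be distributions on $[n]=\{1,\dots,n\}$. We must decide between $p=q$ and $\TV(p,q)>\eps$, with error probability at most $\delta$ in both cases. The problem is \emph{identity testing} if $q$ is known and \emph{closeness testing} if it is not. A \emph{batch} tester fixes its sample size beforehand. A \emph{sequential} tester decides as it goes and is charged its expected sample size. Throughout, $L=\log(1/\delta)$.

\citet{FFGO} compared these two kinds of testers. When $n$ is small compared with $L$, they found the leading constants, which differ by a factor $4$. For general $n$ they obtained bounds up to unspecified constants and left the exact complexity open. They also gave a closeness tester that needs no $\eps$. For constant $\delta$ it detects a distance $d=\TV(p,q)$ after
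\begin{equation}\label{eq:old}
\mathcal O\left(\frac{n^{2/3}(\log\log(1/d))^{1/3}}{d^{4/3}}+\frac{\sqrt{n\log\log(1/d)}}{d^2}+\frac{\log\log(1/d)}{d^2}\right)
\end{equation}
samples, and they state that this order is optimal.

\paragraph{Contributions}
We find the leading constants for every alphabet size (Theorems~\ref{thm:batch} and~\ref{thm:seq}). As $\eps,\delta\to0$, the optimal number of samples is asymptotic to the solution $t$ of
\[
n\,\Gamma(2t/n)\,I(2t\eps^2/n)=L\quad\text{(closeness)},\qquad n\,I(4t\eps^2/n)=L\quad\text{(identity)}.
\]
Here $I(s)$ is a divergence between $\mathcal N(0,1)$ and the equal mixture of $\mathcal N(\pm\sqrt s,1)$. It is the Chernoff information for batch testers. For sequential testers it is one of the two Kullback--Leibler divergences, according to which hypothesis holds. The factor $\Gamma$ is the value of an explicit convex program. Table~\ref{tab} lists the closed forms that result away from the transitions $n\asymp L$ and $n\asymp L/\eps^4$; the theorems cover the transitions too.

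\begin{table}[t]
\centering
\begin{tabular}{llccc}
\toprule
Problem & Alphabet & Batch & Sequential & Ratio\\
\midrule
Closeness & $n\ll L$ & $4L/\eps^2$ & $L/\eps^2$ & $4$\\
 & $L\ll n\ll L/\eps^4$ & $2\sqrt{nL}/\eps^2$ & $\sqrt{nL}/\eps^2$ & $2$\\
 & $n\gg L/\eps^4$ & $\big(2n^2L/(e\eps^4)\big)^{1/3}$ & $\big(n^2L/(2e\eps^4)\big)^{1/3}$ & $4^{1/3}$\\
\midrule
Identity & $n\ll L$ & $2L/\eps^2$ & $L/(2\eps^2)$ & $4$\\
 & $n\gg L$ & $\sqrt{nL}/\eps^2$ & $\sqrt{nL}/(2\eps^2)$ & $2$\\
\bottomrule
\end{tabular}
\caption{Worst-case sample complexities up to a factor $1+o(1)$, as $\eps,\delta\to0$. The rows with $n\ll L$ agree with \citet{FFGO}.}\label{tab}
\end{table}

Our sequential tester also adapts to the true distance $d$. Its cost is obtained by replacing $\eps$ with $d$, and $L$ with $L_d=L+\log m(d)$, where
\begin{equation}\label{eq:m}
m(d)=\log\Big(e+\min\Big\{\frac{L}{nd^4},\frac d\eps\Big\}\Big)\ \text{(closeness)},\qquad
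m(d)=\log\Big(e+\min\Big\{\frac1d,\frac d\eps\Big\}\Big)\ \text{(identity)},
\end{equation}
and $d/0=\infty$. We prove that the term $\log m(d)$ is needed, with coefficient exactly $1$.

For closeness this improves the order of magnitude in \eqref{eq:old}. For all values of the parameters, a simple tester (Theorem~\ref{thm:rate}) has expected cost
\begin{equation}\label{eq:new}
\mathcal O\left(\frac{n^{2/3}L^{1/3}}{d^{4/3}}+\frac{\sqrt{nL_d}}{d^2}+\frac{L_d}{d^2}\right).
\end{equation}
The first term has no iterated logarithm, and in the others $\log\log(1/d)$ is replaced by $\log m(d)$. For example, at $d=n^{-1/5}$ and constant $\delta$ the cost drops from $n^{14/15}(\log\log n)^{1/3}$ to $n^{14/15}$. So \eqref{eq:old} is not optimal uniformly in $n$ and $d$, although it is optimal when $n$ is fixed and $d\to0$. The reason is that a distribution can create large fluctuations at time $t\le n$ only by spending mass on letters of probability about $1/t$. It has one unit of mass to share among all time scales.

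\paragraph{Discussion of the setting and related work}
The batch complexities are known up to constants. For identity see \citet{Pan} and \citet{DGPP}; for closeness see \citet{CDVV}, \citet{DGKPP} and \citet{CS}. \citet{DGKPP} conjectured that the chi-square statistic of \citet{CDVV} is also optimal for small $\delta$. Lemma~\ref{lem:Z} confirms this for the Poissonized statistic.

The closest work on constants concerns batch uniformity testing. \citet{HM} found the error exponent when there are far fewer samples than letters. \citet{GP} obtained the two batch entries for identity in Table~\ref{tab} for uniform $q$, and asked what happens when $n\asymp L$. Theorem~\ref{thm:batch} answers that question. \citet{Kip} found the limiting minimax risk when it stays bounded away from $0$ and $1$. We know of no earlier sharp constant for closeness on large alphabets, in either setting. Testing without $\eps$ was studied by \citet{DaKa}. For uniformity, \citet{BCW} compete with each individual alternative up to polylogarithmic factors, which is a different goal from ours.

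Several ingredients are borrowed. Random-sign priors and $\log\cosh$ statistics are classical \citep{IS,Pan}. Priors with heavy and light letters go back to \citet{BFRSW}. Our quadratic statistics reweight those of \citet{ADJOPS} and \citet{CDVV}. We flatten a known reference distribution as in \citet{Gol} and \citet{DK}. Obtaining a statistic as the dual of a least favourable prior follows \citet{JN} and \citet{PW}. The argument with disjoint time windows is that of \citet{Far} and \citet{KK}, also used by \citet{FFGO}.

\section{Preliminaries}

\subsection{Testing identity and closeness}
In closeness testing each step reveals one sample of $p$ and one of $q$. In identity testing it reveals one sample of $p$. The hypotheses are $H_1:p=q$ and $H_2:\TV(p,q)>\eps$, with $0\le\eps<1$. A tester may use auxiliary randomness; it stops after $\tau$ steps and returns a hypothesis. It is \emph{$\delta$-correct} if its type I error (returning $H_2$ under $H_1$) and its type II error (returning $H_1$ under $H_2$) have probability at most $\delta$. Running forever is not an error, which makes $\eps=0$ meaningful. For identity, our upper bounds hold for every $q$. Our lower bounds hold for $q=U$, the uniform distribution on $2\lfloor n/2\rfloor$ letters.

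The letters $c,C$ denote positive constants. In asymptotic arguments $\zeta$ is an arbitrarily small fixed number. There $c$ and $C$ may depend on the quantities held fixed, including $\zeta$, but the constant in $O(\zeta)$ does not depend on $\zeta$.

\subsection{Poisson sampling}
Let $\Pi_1,\Pi_2$ be independent Poisson processes of rate one. At \emph{Poisson time} $t$ we use the first $\Pi_1(t)$ samples of $p$ and, for closeness, the first $\Pi_2(t)$ samples of $q$. If a rule stops at Poisson time $\tau'$, Wald's identity $\E(\Pi_h(\tau')-\tau')^2=\E\tau'$ shows that its number of steps satisfies
\begin{equation}\label{eq:wald}
\E\tau\le\E\tau'+2\sqrt{\E\tau'}.
\end{equation}

At Poisson time $t$ the letters form independent \emph{cells}. Cell $i$ contains $N_i$ \emph{marks} and has two parameters $(\lambda_i,\theta_i)$.
\begin{itemize}
\item For closeness, a sample of $p$ has mark $+1$ and a sample of $q$ has mark $-1$. Then $N_i$ is Poisson with mean $\lambda_i=t(p_i+q_i)$, and the marks are independent with mean $\theta_i=(p_i-q_i)/(p_i+q_i)$. Their sum is $D_i$. Let $\mathcal P$ be the pooled sample: all arrival times and letters, without the marks. Under $H_1$ the marks are fair coins given $\mathcal P$. Put $\bar d=d$.
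\item For identity with $q_i>0$, all marks equal $1$. Then $N_i$ is Poisson with mean $\lambda_i(1+\theta_i)$, where $\lambda_i=tq_i$ and $\theta_i=p_i/q_i-1$. Let $\mathcal P$ be trivial and put $\bar d=2d$.
\end{itemize}
In both problems set $\rho=\frac1n\sum_i\lambda_i$ and $s=\rho\bar d^{\,2}$. Thus $(\rho,s)=(2t/n,\,2td^2/n)$ for closeness and $(t/n,\,4td^2/n)$ for identity, and
\begin{equation}\label{eq:tv}
\TV(p,q)\ge d\iff\sum_i\lambda_i|\theta_i|\ge n\rho\bar d .
\end{equation}

\subsection{Information functions}
Let $G$ be standard normal and $w_b(x)=e^{-b^2/2}\cosh(bx)$. For $0<\alpha<1$ define
\[
I_\alpha(s)=\frac{-1}{\alpha(1-\alpha)}\log\E\,w_{\sqrt s}(G)^\alpha .
\]
The limits at $\alpha=0$ and $\alpha=1$ are the two Kullback--Leibler divergences
\[
I_0(s)=\frac s2-\E\log\cosh(\sqrt sG),\qquad I_1(s)=\E\log\cosh(s+\sqrt sG)-\frac s2 .
\]
Let $\poi_\lambda(j)=e^{-\lambda}\lambda^j/j!$. A finitely supported law $\pi$ of $(\lambda,u)\in(0,\infty)\times[0,\infty)$ is \emph{$\rho$-admissible} if $\E\lambda\le\rho$ and $\E u\ge1$. Define
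\[
\mathcal V(\pi)=\sum_{j\ge0}\frac{\big(\E[u^2\poi_\lambda(j)]\big)^2}{\E[\lambda^2\poi_\lambda(j)]},\qquad
\Gamma(\rho)=\rho^2\inf_{\pi\ \rho\text{-admissible}}\mathcal V(\pi).
\]
For $\alpha\in[0,1]$ let
\[
F_\alpha(t,d)=n\Gamma(\rho)I_\alpha(s)\ \text{(closeness)},\qquad F_\alpha(t,d)=nI_\alpha(s)\ \text{(identity)},
\]
and let $F_\bt=\max_\alpha\alpha(1-\alpha)F_\alpha$. The times $T_=(d,\ell)$, $T_{\ne}(d,\ell)$ and $T_\bt(d,\ell)$ are the solutions $t$ of $F_0=\ell$, $F_1=\ell$ and $F_\bt=\ell$, respectively. Their orders of magnitude are described by
\[
\Phi(t,d)=\min\Big\{\frac{t^3d^4}{n^2},\frac{t^2d^4}n,td^2\Big\},\qquad
R(d,\ell)=\max\Big\{\frac{n^{2/3}\ell^{1/3}}{d^{4/3}},\frac{\sqrt{n\ell}}{d^2},\frac\ell{d^2}\Big\},
\]
which satisfy $\Phi(R(d,\ell),d)=\ell$. The next lemma, proved in Appendix~\ref{app:info}, turns our theorems into Table~\ref{tab}.

\begin{lemma}\label{lem:info}
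\begin{enumerate}
\item[(i)] $I_\alpha'=h_\alpha/2$, where $h_\alpha$ is continuous and strictly increasing from $0$ to $1$. Uniformly in $\alpha$, $I_\alpha(s)\sim s^2/4$ as $s\to0$ and $I_\alpha(s)\sim s/2$ as $s\to\infty$. Uniformly in $s$, $I_\alpha/I_{\alpha'}\to1$ as $\alpha-\alpha'\to0$.
\item[(ii)] $\Gamma(\rho)$ is nondecreasing and $\Gamma(\rho)/\rho^2$ is nonincreasing. We have $(\frac\rho{\rho+2})^2\le\Gamma(\rho)\le1$, and $\Gamma(\rho)\sim e\rho$ as $\rho\to0$.
\item[(iii)] Each function $F$ above satisfies $F(xt,d)\ge xF(t,d)$ for $x\ge1$. Changing $n,t,d,\ell$ by factors $1+O(\zeta)$ changes each $F$ and $T$ by a factor $1+O(\zeta)$. For closeness, $F\asymp\Phi$ and $T\asymp R$. For identity the same holds with the first terms of $\Phi$ and $R$ removed.
\end{enumerate}
\end{lemma}

\section{Testing closeness up to constant factors}

This section proves \eqref{eq:new}. Its three lemmas are used again for the exact constants.

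\subsection{Batch setting}
For a cell with $N\ge2$ let $V=D^2/N-1$. A \emph{weight sequence} is a positive sequence $(v_k)_{k\ge2}$ that is eventually constant. Put $A_k=v_k^2(k-1)/k$ and $B_k=v_k(k-1)$. When $N\le1$, the quantities $V$, $v_NV$, $A_N$ and $B_N$ are zero. Define
\[
\gamma_v(\lambda)=\sum_{j\ge0}\poi_\lambda(j)\frac{v_{j+2}}{j+2},\qquad
\nu_v(\lambda)=\lambda^2\sum_{j\ge0}\poi_\lambda(j)\Big(\frac{v_{j+2}}{j+2}\Big)^2,
\]
so that $\E B_N=\lambda^2\gamma_v(\lambda)$ and $\E A_N=\nu_v(\lambda)$.

\begin{lemma}\label{lem:quad}
For every weight sequence $v$ and $\eta\in(0,1)$ there is $\sigma_0>0$ such that, for all $\lambda,\theta$ and all $\sigma,\kappa\in[0,\sigma_0]$,
\begin{align}
\log\E[e^{\sigma v_NV}\mid N]&\le(1+\eta)\sigma^2A_N\qquad\text{if }\theta=0,\label{eq:q0}\\
\log\E e^{-\sigma v_NV+\kappa A_N}&\le(1+\eta)(\sigma^2+\kappa)\nu_v(\lambda)-(1-\eta)\sigma\theta^2\lambda^2\gamma_v(\lambda).\label{eq:q1}
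\end{align}
\end{lemma}

\begin{proof}
Condition on $N=k\ge2$. Let $\xi_l$ be the marks, $\xi'_l=\xi_l-\theta$ and $D'=\sum_l\xi'_l$. Then
\[
V=\frac1k\sum_{l\ne l'}\xi_l\xi_{l'}=(k-1)\theta^2+\frac{2(k-1)}k\theta D'+V',\qquad V'=\frac1k\sum_{l\ne l'}\xi'_l\xi'_{l'}.
\]
We have $\E V'=0$, $\E V'^2\le2(k-1)/k$ and $|V'|\le D'^2/k+4$. Hoeffding's lemma gives $\E e^{zD'}\le e^{kz^2/2}$, hence $\E e^{D'^2/(4k)}\le\sqrt2$. By Taylor's formula, $\E e^{zV'}\le1+z^2(k-1)/k+C|z|^3$ for $|z|\le1/8$. This proves \eqref{eq:q0}.

For general $\theta$, apply H\"older's inequality with exponent $1+\zeta/2$ on $V'$ and the conjugate exponent $r$ on $D'$. For small $z\ge0$ it gives
\[
\log\E[e^{-zV}\mid N=k]\le(1+\zeta)z^2\tfrac{k-1}k-(z-2rz^2)(k-1)\theta^2 .
\]
With $z=\sigma v_k$ and $\sigma$ small, the right side is at most $(1+\zeta)\sigma^2A_k-(1-\zeta)\sigma\theta^2B_k$. By Cauchy--Schwarz, \eqref{eq:q1} now follows from two bounds, valid for all $\lambda$ when $z\ge0$ is small:
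\[
\log\E e^{zA_N}\le(1+\zeta)z\,\E A_N,\qquad\log\E e^{-zB_N}\le-(1-\zeta)z\,\E B_N .
\]
The first holds because $A_N$ is nonnegative and bounded. For $\lambda\le1$ the second follows from $e^{-x}\le1-x+x^2$ and $\E B_N^2\le C\,\E B_N$. For $\lambda\ge1$, write $B_N$ as a constant times $N$ plus a bounded term. Cauchy--Schwarz, Hoeffding's lemma and $\log\E e^{-z(N-\lambda)}\le\lambda z^2/2$ give $\log\E e^{-zB_N}\le-z\,\E B_N+Cz^2\lambda$, and $\E B_N\ge c\lambda$.
\end{proof}

Let $Z=\sum_iV_i$ be the statistic of \citet{CDVV}. Let $M=M(t)$ be the number of cells with $N_i\ge2$, and let $\mu=\mu(t,d)=t^2d^2/(t+n)$.

\begin{lemma}\label{lem:Z}
There is a universal $c>0$ such that
\[
\PP(Z\ge\mu/2\mid\mathcal P)\le e^{-c\mu^2/(M+\mu)}\ \text{ if }p=q,\qquad
\PP(Z<\mu/2)\le e^{-c\Phi(t,d)}\ \text{ if }\TV(p,q)\ge d .
\]
In particular, the test $Z\ge\mu/2$ has both errors at most $2e^{-c'\Phi(t,d)}$ for a universal $c'>0$.
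\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:quad} with $v\equiv1$, $\eta=1/2$ and $\kappa=0$. Since $\sum_iA_{N_i}\le M$, the first probability is at most $\exp(\frac32\sigma^2M-\sigma\mu/2)$. Take $\sigma=\min(\sigma_0,1/6)\,\mu/(M+\mu)$.

For the second bound, $\sum_i\nu_v(\lambda_i)\le\E M\le t\wedge n$, and Jensen's inequality gives $\gamma_v(\lambda)\ge1/(\lambda+2)$. By Cauchy--Schwarz and \eqref{eq:tv},
\[
\sum_i\theta_i^2\lambda_i^2\gamma_v(\lambda_i)\ge\frac{(2td)^2}{2t+2n}=2\mu .
\]
So the second probability is at most $\exp(\frac32\sigma^2(t\wedge n)-\sigma\mu/2)$. Choose $\sigma$ as before with $t\wedge n$ in place of $M$, and note that $\mu^2/(t\wedge n+\mu)\asymp\Phi(t,d)$. The last assertion follows from $M\le n$, $\Phi\le t$ and
\begin{equation}\label{eq:Mtail}
\PP(M>2t)\le\PP(\Pi_1(t)+\Pi_2(t)>4t)\le e^{-t/2}.\qedhere
\end{equation}
\end{proof}

\subsection{Sequential setting}
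The first bound of Lemma~\ref{lem:Z} is weakest when $M$ is of order $t$. The next lemma shows that, on average, this happens at only boundedly many time scales. It replaces the union bound that produces an iterated logarithm.

\begin{lemma}\label{lem:budget}
Suppose the times $t_j$ are within a factor $B$ of a geometric sequence of ratio $\omega>1$. If $p=q$, then $\sum_j\E M(t_j)/t_j\le C(B,\omega)$.
\end{lemma}

\begin{proof}
At time $t$ we have $\PP(N_i\ge2)\le\min(1,2t^2p_i^2)$. Splitting at $t_j=1/p_i$ and summing two geometric series gives $\sum_j\min(1/t_j,2t_jp_i^2)\le C(B,\omega)p_i$. Now sum over $i$.
\end{proof}

\begin{algorithm}[t]
\caption{Closeness testing with adaptation to the distance}\label{alg:one}
\begin{algorithmic}
\STATE Let $j_*=\min\{j:2^{-j}\le\eps\}$, with $j_*=\infty$ if $\eps=0$.
\STATE For $0\le j\le j_*$ let $d_j=2^{-j}$ and $t_j=KR(d_j,L_{d_j})$.
\FOR{each pair $(j,k)$ with $k\ge0$, in increasing order of the Poisson time $t=2^kt_j$}
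\STATE If $Z\ge\mu(t,d_j)/2$, return $H_2$.
\STATE Otherwise, if $(j,k)=(j_*,0)$, return $H_1$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:rate}
There is a universal $K$ such that Algorithm~\ref{alg:one} is $\delta$-correct for all $n\ge2$, $0\le\eps<1$ and $\delta\le1/3$. If $\eps>0$, then $\E\tau=\mathcal O(R(\eps,L))$ for all $p,q$. If $d=\TV(p,q)>\eps$, then $\E\tau$ is bounded by \eqref{eq:new}.
\end{theorem}

The first bound is the batch complexity of \citet{DGKPP}. Theorem~\ref{thm:seq} shows that both bounds have the optimal order once $\delta$, $\eps$ and $d$ are below universal constants.

\subsubsection{Correctness}
We have $\Phi(2^kt_j,d_j)\ge K2^kL_{d_j}$. A wrong return of $H_1$ requires test $(j_*,0)$ to fail, which has probability at most $\delta^{cK}$ by Lemma~\ref{lem:Z}.

Now let $p=q$. Call $j$ \emph{sparse} if $nd_j^4\ge L$, and \emph{dense} otherwise. For every $\zeta>0$,
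\begin{equation}\label{eq:summ}
\sum_{j\text{ dense}}m(d_j)^{-1-\zeta}\le C_\zeta .
\end{equation}
Indeed, each of the two ratios in \eqref{eq:m} runs through a geometric progression bounded below by $1/2$. By Lemma~\ref{lem:Z}, test $(j,k)$ errs with probability at most $2\exp(-cK2^kL_{d_j})$. Hence the dense indices contribute at most $C\delta^{cK}$ when $K$ is large.

For sparse $j$ we have $L_{d_j}\le2L$ and $R(d_j,L)=n^{2/3}L^{1/3}d_j^{-4/3}\le n$. So the times $t_j$ are geometric up to a universal factor. At $t=2^kt_j$,
\[
\frac{\mu^2}t=\frac{t^3d_j^4}{(t+n)^2}\ge\frac{K2^kL}4 .
\]
Put $y_{j,k}=(M+\mu)/t$. Lemma~\ref{lem:budget} and $\mu/t\le d_j^2$ give
\begin{equation}\label{eq:y}
\sum_{j\text{ sparse}}\E y_{j,k}\le C\qquad\text{for every }k .
\end{equation}
Given $\mathcal P$, test $(j,k)$ errs with probability at most $e^{-x/y_{j,k}}$, where $x=cK2^kL/4$. If $y\le3$ and $x\ge2$, then $e^{-x/y}\le e^{-x/6}e^{-x/(2y)}\le ye^{-x/6}$. By \eqref{eq:Mtail}, $\PP(y_{j,k}>3)\le e^{-t/2}$, and $t\ge K2^k4^jL$. Summing over $j$ and $k$ bounds the sparse contribution by $C\delta^{cK}$. Since $\delta\le1/3$, the total error is below $\delta$ for $K$ large.

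\subsubsection{Complexity}
If $\eps>0$, the algorithm stops by Poisson time $t_{j_*}=\mathcal O(R(\eps,L))$. If $d>\eps$, let $j$ be the first index with $d_j\le d$. Then $\PP(\tau'>2^kt_j)\le e^{-cK2^k}$ by Lemma~\ref{lem:Z}, so $\E\tau'=\mathcal O(t_j)=\mathcal O(R(d,L_d))$. When $nd^4\ge L$ we have $L_d\le2L$. Otherwise the first term of $R(d,L_d)$ is at most the second. In both cases \eqref{eq:wald} gives \eqref{eq:new}.\qed

\section{Testing identity and closeness with exact constants}

Every statement in this section applies to both problems.

\subsection{Batch setting}
Our results rest on two matching propositions about a fixed sample size. They are proved in Appendices~\ref{app:lower} and~\ref{app:upper}.

\begin{proposition}\label{prop:lower}
Fix $\eta\in(0,1)$ and a sequence of triples $(n,t,d)$ with $d\to0$ and $F:=F_0(t,d)\to\infty$. Along a subsequence there are a prior on $\{p=q\}$ and a prior on $\{\TV(p,q)>d\}$ with the following property. If $\PP_1,\PP_2$ are the resulting laws of the samples, then every (possibly randomized) event $E$ determined by the first $t$ steps satisfies:
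\begin{enumerate}
\item[(a)] if $\PP_1(E)\ge\eta$, then $\PP_2(E)\ge e^{-(1+\eta)F_0(t,d)}$;
\item[(b)] if $\PP_2(E)\ge\eta$, then $\PP_1(E)\ge e^{-(1+\eta)F_1(t,d)}$;
\item[(c)] $\max\{\PP_1(E),\PP_2(E^c)\}\ge e^{-(1+\eta)F_\bt(t,d)}$.
\end{enumerate}
For identity, and for closeness when $t/n\to\infty$, we also have:
\begin{enumerate}
\item[(d)] the first prior is concentrated on $p=q=U$, and the total variation distance between $\PP_1$ and $\PP_2$ on the first $t/F^2$ steps tends to $0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:upper}
Fix $\alpha,\eta\in(0,1)$ and let $\beta=1-\alpha$. There is $d_0>0$ such that, for all $n\ge2$, $t>0$ and $0<d\le d_0$, some statistic $S$ available at Poisson time $t$ satisfies
\[
\E[e^{\alpha S}\mid\mathcal P]\le1\ \text{ if }p=q,\qquad\E e^{-\beta S}\le e^{-\beta(1-\eta)F_\alpha(t,d)}\ \text{ if }\TV(p,q)\ge d .
\]
\end{proposition}

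By Markov's inequality, the test that returns $H_2$ when $\alpha S\ge\ell_1$ has type I error at most $e^{-\ell_1}$ given $\mathcal P$. Its type II error at distance $d$ or more is at most $e^{-\ell_2}$ whenever
\begin{equation}\label{eq:trade}
\ell_1/\alpha+\ell_2/\beta\le(1-\eta)F_\alpha(t,d).
\end{equation}

\begin{theorem}\label{thm:batch}
As $\eps,\delta\to0$ with $\eps>0$, the least sample size of a $\delta$-correct batch tester is $(1+o(1))T_\bt(\eps,L)$, uniformly in $n\ge2$.
\end{theorem}

\begin{proof}
At $t=(1-\eta)T_\bt(\eps,L)$ we have $(1+\eta)F_\bt<L$, so Proposition~\ref{prop:lower}(c) rules out a $\delta$-correct tester. Conversely, let $t=T_\bt(\eps,(1+3\zeta)L)$. By Lemma~\ref{lem:info}(i), some $\alpha$ in a fixed finite subset of $(0,1)$ has $\alpha\beta F_\alpha\ge(1+2\zeta)L$. Then \eqref{eq:trade} holds with $\ell_1=\ell_2=(1+\zeta)L$ and $\eta$ small. Since $t\ge cL/\eps^2$, the Poisson sample sizes exceed $(1+\zeta)t$ with probability $o(\delta)$. So $(1+\zeta)t$ steps suffice.
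\end{proof}

\subsection{Sequential setting}

\begin{theorem}\label{thm:seq}
For every $\eta\in(0,1)$ there are $d_0,\delta_0>0$ such that the following holds for all $n\ge2$, $\delta\le\delta_0$ and $0\le\eps\le d_0$.
\begin{enumerate}
\item[(i)] There is a single $\delta$-correct tester such that
\begin{align*}
\sup_{p=q}\E\tau&\le(1+\eta)T_=(\eps,L)&&\text{if }\eps>0,\\
\sup_{\TV(p,q)\ge d}\E\tau&\le(1+\eta)T_{\ne}(d,L_d)&&\text{for all }d\in(\eps,d_0].
\end{align*}
\item[(ii)] Every $\delta$-correct tester satisfies
\begin{align*}
\sup_{p=q}\E\tau&\ge(1-\eta)T_=(\eps,L)&&\text{if }\eps>0,\\
\sup_{\TV(p,q)\ge d}\E\tau&\ge(1-\eta)T_{\ne}(d,L)&&\text{for all }d\in(\eps,d_0].
\end{align*}
\item[(iii)] For every $\delta$-correct tester and every $d\in(\eps,d_0]$ there is $d'\in[de^{-m(d)/2},d]$, with $d'>\eps$, such that
\[
\sup_{\TV(p,q)\ge d'}\E\tau\ge(1-\eta)T_{\ne}(d',L_{d'}).
\]
\end{enumerate}
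\end{theorem}

Parts (i) and (ii) match under $H_1$. They also match in the worst case under $H_2$, since $L_d\le L+1$ when $d$ is close to $\eps$. Part (iii) shows that the extra term $\log m(d)$ is needed, with its constant. It cannot be needed at every single $d$, because a tester can be tuned to one distance.

\subsubsection{Lower bounds}
It suffices to argue along sequences of parameters with $\eps,d,\delta\to0$, and to obtain the factor $1-O(\eta)$.

For (ii), let $t=(1-\eta)T_=(\eps,L)$ and let $E$ be the event that $H_1$ is returned by step $t$. Use Proposition~\ref{prop:lower} at distance $\eps$. Since $\PP_2(E)\le\delta<e^{-(1+\eta)F_0}$, part (a) gives $\PP_1(E)<\eta$. Hence $\PP_1(\tau>t)\ge1-\eta-\delta$, which proves the first bound. The second follows in the same way from part (b).

For (iii), write $m=m(d)$. If $\log m=o(L)$, take $d'=d$ and use (ii). Otherwise, along a subsequence, $m\to\infty$ and $L_d=O(\log m)$. Let $J=\lfloor m/(8\log L_d)\rfloor=m^{1-o(1)}$. For $0\le j<J$ put
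\[
d_j=dL_d^{-4j},\qquad t_j=(1-\eta)T_{\ne}(d_j,L_d).
\]
Then $d_j\ge de^{-m/2}>\eps$ and $m(d_j)\le3m$, so $L_{d_j}\le L_d+\log3$. Since $T_{\ne}\asymp R$, with the first term removed for identity, the windows $(t_j/L_d^3,t_j]$ are disjoint. Let $E_j$ be the event that $H_2$ is returned in window $j$. Under $p=q=U$ these events have total probability at most $\delta$. So one of them has probability at most $\delta/J=e^{-(1-o(1))L_d}$.

Apply Proposition~\ref{prop:lower} to this $(n,t_j,d_j)$, for which $F\asymp L_d$. Part (d) applies, because for closeness $t_j/n\ge c\sqrt{L/(nd^4)}\to\infty$. Part (b) gives $\PP_2(E_j)<\eta$. By part (d), the $\PP_2$-probability of returning $H_2$ before the window is at most $\delta+o(1)$. The $\PP_2$-probability of returning $H_1$ is at most $\delta$. Thus $\PP_2(\tau>t_j)\ge1-\eta-o(1)$, and $d'=d_j$ works.

\subsubsection{Algorithm and correctness}
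Fix $\zeta$ small compared with $\eta$. Use \eqref{eq:trade} with $\alpha$ close to $1$, and then with $\alpha$ close to $0$. By Lemma~\ref{lem:info}(i) we obtain $c_\zeta,d_0>0$ and the following tests at Poisson time $t$, for $d\le d_0$.
\begin{itemize}
\item If $F_1(t,d)\ge(1+\zeta)\ell$, a test $\phi(t,d,\ell)$ with type I error at most $e^{-\ell}$ given $\mathcal P$, and type II error at most $e^{-c_\zeta\ell}$.
\item If $F_0(t,d)\ge(1+\zeta)\ell$, a test $\psi(t,d,\ell)$ with type I error at most $e^{-c_\zeta\ell}$, and type II error at most $e^{-\ell}$.
\end{itemize}
Algorithm~\ref{alg:two} runs them on a fine grid of distances. All the tests it calls exist, because $F(2^kt,d)\ge2^kF(t,d)$.

\begin{algorithm}[t]
\caption{Identity or closeness testing with optimal constants}\label{alg:two}
\begin{algorithmic}
\STATE Let $d_j=d_0e^{-\zeta j}$, for all $j\ge0$ such that $d_j\ge e^{-\zeta}\eps$.
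\STATE Let $\ell_j=(1+\zeta)L_{d_j}$ and $t_j=T_{\ne}(d_j,(1+\zeta)\ell_j)$.
\STATE Let $\ell_*=(1+\zeta)L$ and $t_*=T_=(\eps,(1+\zeta)\ell_*)$, with $t_*=\infty$ if $\eps=0$.
\STATE Call $j$ sparse if the problem is closeness and $nd_j^4\ge L$, and dense otherwise.
\FOR{each Poisson time $t=2^kt_j$ or $t=2^kt_*$ with $k\ge0$, in increasing order}
\IF{$t=2^kt_j$ and $\phi(t,d_j,2^k\ell_j)$ returns $H_2$}
\STATE If $j$ is dense, or if $Z\ge\mu(t,d_j)/2$, return $H_2$.
\ENDIF
\STATE If $t=2^kt_*$ and $\psi(t,\eps,2^k\ell_*)$ returns $H_1$, return $H_1$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The type II error is at most $\sum_ke^{-2^k\ell_*}\le2\delta^{1+\zeta}$. The bound \eqref{eq:summ} holds on this grid for the same reason as before, in both problems. So the dense indices contribute at most $C_\zeta\delta^{1+\zeta}$ to the type I error.

For sparse $j$ we have $t_j\asymp n^{2/3}L^{1/3}d_j^{-4/3}\le n$. As before, $\mu^2/t\ge c2^kL$ at $t=2^kt_j$, and \eqref{eq:y} holds with a constant depending on $\zeta$. Put $x=2^k\ell_*\ge1$ and $y=y_{j,k}$. Rejection requires two tests to reject, so given $\mathcal P$ it has probability at most
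\[
\min\{e^{-x},e^{-cx/y}\}\le(2/c)\,y\,e^{-x}.
\]
This inequality is clear if $y\ge c/2$; otherwise use $cx/y\ge x+c/(2y)$. Summing with \eqref{eq:y} gives $C_\zeta\delta^{1+\zeta}$ again. Hence the algorithm is $\delta$-correct for small $\delta$.

\subsubsection{Complexity}
Suppose $\TV(p,q)\ge d$ with $d\in(\eps,d_0]$, and let $j$ be the first index with $d_j\le d$. The guarantee for $\phi$, together with Lemma~\ref{lem:Z} if $j$ is sparse, gives $\PP(\tau'>2^kt_j)\le2e^{-c2^kL}$. Therefore
\[
\E\tau'\le t_j\Big(1+\sum_{k\ge0}2^{k+1}e^{-c2^kL}\Big)=(1+o(1))t_j .
\]
Since $d_j\ge e^{-\zeta}d$ and $L_{d_j}\le L_d+C$, Lemma~\ref{lem:info} gives $t_j\le(1+O(\zeta))T_{\ne}(d,L_d)$. When $p=q$, the tests $\psi$ give $\E\tau'\le(1+o(1))t_*$ in the same way. Now \eqref{eq:wald} proves (i).\qed

\section{Conclusion}
We have determined the leading term of the batch and sequential sample complexities of identity and closeness testing for every alphabet size, including the cost of adapting to the distance. The exact constants concern the limit in which both the distance and $\delta$ tend to zero, and we do not quantify the speed of convergence. For a fixed distance or a fixed $\delta$, we prove only the closeness upper bound of Theorem~\ref{thm:rate}, and its optimal order when these parameters are small. We do not know a closed form for $\Gamma$ between its two limits.

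\appendix

\section{The general lower bound and its proof}\label{app:lower}

We prove Proposition~\ref{prop:lower}. The priors are built at distance $d'=(1+\zeta)d$ and at a Poisson time $t'\in[(1+\zeta)t,(1+3\zeta)t]$. In this proof $\rho,\bar d,s$ refer to $(t',d')$. The change multiplies each $F_\alpha$ by $1+O(\zeta)$. After passing to a subsequence and adjusting $t'$, one of two cases holds:
\begin{enumerate}
\item[(A)] the problem is closeness, and $\rho\to0$ or $\rho$ is constant, so that $s\to0$;
\item[(B)] the problem is identity, or closeness with $\rho\to\infty$, and $s\to s_*\in[0,\infty]$.
\end{enumerate}
In case (B) we may assume that $n$ is even. Indeed, if $s_*<\infty$ then $n\to\infty$, and if $s_*=\infty$ then $F_\alpha\sim ns/2$, which does not depend on $n$.

\paragraph{Unnormalized priors.}
In case (B) let $\lambda_i=\rho$. Under the first prior $\theta_i=0$. Under the second, $\theta_i=\pm\bar d$. The signs are independent and fair if $s_*<\infty$, and form a fixed balanced pattern if $s_*=\infty$.

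In case (A) draw $(\lambda_i,u_i)$ independently from a law $\pi$. Under the first prior $\theta_i=0$. Under the second, $\theta_i=\pm\rho\bar du_i/\lambda_i$ with independent fair signs. We choose $\pi$ so that
\[
\E\lambda=\rho,\qquad\E u=1,\qquad\rho^2\mathcal V(\pi)\le(1+O(\zeta))\Gamma(\rho).
\]
If $\rho\to0$, use the law \eqref{eq:small} below. If $\rho$ is constant, start from a near-minimizer with $\E\lambda<\rho$, which exists by continuity of $\Gamma$. Give a small probability to a new atom $(\lambda_*,0)$, with $\lambda_*$ chosen so that $\E\lambda=\rho$. This does not increase $\mathcal V$. Then rescale $u$ to have mean one. If the new probability is small enough, the rescaling costs at most a factor $1+\zeta$, and $\lambda_*$ is at least four times every other value of $\lambda$.

Let $\mathbf P_1,\mathbf P_2$ be the joint laws of parameters and data. Let $\mathcal L$ be the likelihood ratio of the data under $\mathbf P_2$ with respect to $\mathbf P_1$, and $\Lambda(r)=\log\mathbf E_1\mathcal L^r$.

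\paragraph{The likelihood ratio.}
We claim that, along a subsequence and for $r\in[-1,2]$,
\begin{equation}\label{eq:Lam}
\Lambda(r)/F\to\Lambda_*(r)=-r(1-r)\varphi(r),
\end{equation}
where $\varphi$ is smooth and $\varphi(r)F\le(1+O(\zeta))F_r(t,d)$ for $r\in[0,1]$. In case (B) this is Lemma~\ref{lem:cell} with $y=0$ and $b^2=s$.

In case (A) we have $|\theta|\le Cd$. Comparison with the atom that has the largest $\lambda$, on which $\theta=0$, gives
\[
e_k:=\mathbf E_2[\theta^2\mid N=k]\le Cd^24^{-k}\qquad(k\ge2).
\]
For \eqref{eq:small}, this uses that the posterior probability of the other atom is $O(\rho^{k-1})$. The count $N$ has the same law under both priors. So the likelihood ratio of one cell is
\[
W=1+\sum_{J}\mathbf E_2[\theta^{|J|}\mid N]\prod_{l\in J}\xi_l,
\]
where $J$ ranges over the nonempty subsets of $[N]$ of even size. Hence $|W-1|\le e_N\binom N2(1+Cd)^N\le Cd^2$.

The products are orthonormal under $\mathbf P_1$ given $N$. Using $k(k-1)\poi_\lambda(k)=\lambda^2\poi_\lambda(k-2)$, the sets of size two contribute
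\[
\sum_k\PP(N=k)\binom k2e_k^2=\frac{s^2}2\rho^2\mathcal V(\pi)
\]
to $\mathbf E_1(W-1)^2$. The larger sets contribute at most
\[
Cd^4\sum_{k\ge4}\PP(N=k)2^ke_k^2\le Cd^6\,\mathbf E_2[\theta^2;N\ge4]=O(d^8\rho^4)=o(s^2\Gamma(\rho)).
\]
Since $W\to1$ uniformly, Taylor's formula gives $\Lambda(r)=(1+o(1))\,r(r-1)\,n\rho^2\mathcal V(\pi)s^2/4$. This proves \eqref{eq:Lam}.

\paragraph{Normalization.}
The parameters define positive measures $\tilde p,\tilde q$ whose masses need not be one. Let $\mathcal A$ be the event that $|\sum_i\lambda_i-n\rho|\le\zeta n\rho/10$ and, under the second prior, that also
\[
\Big|\sum_i\lambda_i|\theta_i|-n\rho\bar d\Big|\le\frac{\zeta n\rho\bar d}{10},\qquad\Big|\sum_i\lambda_i\theta_i\Big|\le\frac{\zeta n\rho\bar d}{10}.
\]
On $\mathcal A$ both masses lie within $\zeta/5$ of one. Writing $|\cdot|$ for total mass, the normalized measures satisfy
\[
\|p-q\|_1\ge\frac{\|\tilde p-\tilde q\|_1-\big||\tilde p|-|\tilde q|\big|}{|\tilde p|},
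\]
which exceeds $2d$ under the second prior. The priors of the proposition are the laws of $(p,q)$ given $\mathcal A$.

On $\mathcal A$, the Poisson sample contains at least $t$ samples of each unknown distribution, except with probability $2e^{-ct}$. Putting the samples in random order turns $E$ into a randomized event $E'$ of the data with
\begin{equation}\label{eq:sim}
|\mathbf P_h(E'\mid\mathcal A)-\PP_h(E)|\le2e^{-ct},\qquad h=1,2 .
\end{equation}
This error is negligible, because $F=O(td^2)=o(t)$.

\paragraph{Change of measure.}
For $\alpha\in[0,1]$ let $Q_\alpha$ be the law of the data with density $\mathcal L^\alpha e^{-\Lambda(\alpha)}$ with respect to $\mathbf P_1$. By \eqref{eq:Lam} and Chernoff's bound, $F^{-1}\log\mathcal L\to\Lambda_*'(\alpha)$ in $Q_\alpha$-probability. Thus $F^{-1}\log(dQ_\alpha/d\mathbf P_h)$ converges in $Q_\alpha$-probability to $x_h$, where
\[
x_1=\alpha\Lambda_*'(\alpha)-\Lambda_*(\alpha),\qquad x_2=(\alpha-1)\Lambda_*'(\alpha)-\Lambda_*(\alpha).
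\]
Fix $h$ and extend $Q_\alpha$ to the parameters by using their posterior under $\mathbf P_h$. We check that $Q_\alpha(\mathcal A)\to1$.
\begin{itemize}
\item In case (A), the Chernoff--Hoeffding bounds give $\mathbf P_h(\mathcal A^c)\le Ce^{-c(n\wedge t)}$, and $F=o(n\wedge t)$. So $Q_\alpha(\mathcal A^c)\le e^{(x_h+1)F}\mathbf P_h(\mathcal A^c)+o(1)\to0$.
\item In case (B) with $s_*=0$, the same argument applies with $n$ in place of $n\wedge t$.
\item In case (B) with $0<s_*<\infty$, only the balance of the signs matters. They are i.i.d.\ under $Q_\alpha$. By Lemma~\ref{lem:cell}(ii), their mean tends to a multiple of $\E[w_{\sqrt{s_*}}(G)^\alpha\tanh(\sqrt{s_*}G)]=0$. Since $n\to\infty$, Chebyshev's inequality concludes.
\item In case (B) with $s_*=\infty$, the event $\mathcal A$ is certain.
\end{itemize}
Consequently,
\[
Q_\alpha(E')\ge\eta/2\quad\Longrightarrow\quad\mathbf P_h(E'\cap\mathcal A)\ge e^{-(x_h+o(1))F}.
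\]
Combine this with \eqref{eq:sim}. For (a), take $\alpha=0$ and $h=2$, so that $x_2=\varphi(0)$. For (b), take $\alpha=1$ and $h=1$, so that $x_1=\varphi(1)$. For (c), take the minimizer $\alpha$ of $\Lambda_*$ on $[0,1]$. Then $x_1=x_2=\alpha(1-\alpha)\varphi(\alpha)$, and $E'$ or its complement has $Q_\alpha$-probability at least $1/2$. Choosing $\zeta$ small compared with $\eta$ proves (a)--(c).

For (d) we are in case (B). Observe the same priors at Poisson time $t/F^{3/2}$, where $s$ becomes $s''=O(s/F^{3/2})$. By Lemma~\ref{lem:cell}(iii), the chi-square divergence between the two laws of the data is $\cosh(s'')^n-1$ if $s_*<\infty$, and $e^{ns''}-1$ if $s_*=\infty$. It tends to zero, since $ns^2=O(F)$ in the first case and $ns=O(F)$ in the second. With probability tending to one, $\mathcal A$ holds and this Poisson sample contains the first $\lfloor t/F^2\rfloor$ steps. This proves (d).\qed

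\section{The general upper bound and its proof}\label{app:upper}

We prove Proposition~\ref{prop:upper}. It suffices to treat a subsequence of any sequence of instances with $d\to0$, losing a factor arbitrarily close to one in $F_\alpha$.

\paragraph{Reductions.}
If $s\to\infty$, add letters of probability zero until $s$ tends to a large constant. By Lemma~\ref{lem:info} this loses arbitrarily little.

For identity, replace each sample by a uniform letter with probability $\zeta$. This multiplies distances by $1-\zeta$ and turns $q$ into a distribution $q'$ with $q'_i\ge\zeta/n$. Then split letter $i$ at random into $\lceil\zeta nq'_i\rceil$ equally likely letters. Splitting preserves distances and adds at most $\zeta n$ letters. So for identity we may assume that all ratios $x_i=\lambda_i/\rho$ lie in a fixed interval $[c,C]$. In both problems we may assume $s\to s_*\in[0,\infty)$.

We take $S=\sum_if_i$, where $f_i$ depends on cell $i$ and $\E[e^{\alpha f_i}\mid\mathcal P]\le1$ under $H_1$. Define the \emph{gain} of a cell as $g_i=-\beta^{-1}\log\E e^{-\beta f_i}$. We must show that \eqref{eq:tv} implies $\sum_ig_i\ge(1-O(\zeta))F_\alpha$.

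\paragraph{Closeness with $s_*=0$.}
We may assume $\rho\to0$, or $\rho\to\infty$, or, by using a slightly earlier time, that $\rho$ is constant. Take the weights $v$ of Lemma~\ref{lem:dual} and put
\[
f=\sigma v_NV-(1+\zeta)\alpha\sigma^2A_N,\qquad\sigma=\frac{(1-\zeta)s}{2(1+\zeta)^2}.
\]
The condition under $H_1$ follows from \eqref{eq:q0}. Let $u_i=\lambda_i|\theta_i|/(\rho d)$, so that $\theta_i^2\lambda_i^2=\rho su_i^2$. By \eqref{eq:q1},
\[
g_i\ge(1-\zeta)\sigma\rho su_i^2\gamma_v(\lambda_i)-(1+\zeta)^2\sigma^2\nu_v(\lambda_i)
=\Big(\frac{1-\zeta}{1+\zeta}\Big)^2\frac{s^2}4\big(2\rho u_i^2\gamma_v(\lambda_i)-\nu_v(\lambda_i)\big).
\]
The empirical law of $(\lambda_i,u_i)$ has $\E\lambda=\rho$ and $\E u\ge1$. Lemma~\ref{lem:dual}, which extends to $\lambda=0$ by continuity, gives $\sum_ig_i\ge(1-O(\zeta))\,n\Gamma(\rho)s^2/4$.

\paragraph{Identity with $s_*=0$.}
In cell $i$ use the likelihood ratio $W$ of Lemma~\ref{lem:cell} with $\vartheta_i=\bar d/\sqrt{x_i}$, so that $b^2=s$. Put $f=\log W-\alpha^{-1}\log\E_0W^\alpha$. Since $\log W$ is convex in $N$, Lemma~\ref{lem:convex}(i) shows that the gain is convex in $y=\theta/\vartheta_i$. By Lemma~\ref{lem:cell}(i), $4g/s^2\to2y^2-1$ for each $y$. Apply Lemma~\ref{lem:convex}(ii) at the point $\sqrt{x_i}$. Uniformly in $i$, by compactness of $[c,C]$,
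\[
4g_i/s^2\ge4\sqrt{x_i}|y_i|-2x_i-1-o(1)(1+|y_i|).
\]
The average of $x_i$ is one. By \eqref{eq:tv}, the average of $\sqrt{x_i}|y_i|=x_i|\theta_i|/\bar d$ is at least one. Hence $\sum_ig_i\ge(1-o(1))ns^2/4$.

\paragraph{Both problems with $s_*>0$.}
We first compute the gain in the Gaussian limit:
\[
g^b(a)=-\frac1\beta\log\E\,w_b(G+a)^{-\beta}-\frac1\alpha\log\E\,w_b(G)^\alpha .
\]
This function is even. The density of $G+b$ with respect to that of $G$ is $w_b(x)(1+\tanh bx)$. Together with \eqref{eq:h} below, this gives
\[
g^b(b)=I_\alpha(b^2),\qquad(g^b)'(b)=b\,h_\alpha(b^2).
\]
Let $\kappa=h_\alpha(s_*)\in(0,1)$ and $c_0=I_\alpha(s_*)-\kappa s_*/2$. By convexity, $c_0\le0$ and $I_\alpha(b^2)\ge c_0+\kappa b^2/2$ for all $b$. For $z>0$ let $b(z)$ solve $b\,h_\alpha(b^2)=z$. With $b=b(z)$,
\begin{equation}\label{eq:tan}
g^b(b)+z(|a|-b)\ge c_0+z|a|-\frac{z^2}{2\kappa}.
\end{equation}

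For closeness, condition on $N$ and let $k=N$. For identity let $k=\lambda$. Put $a=\sqrt k\,\theta$ and $z=\kappa\bar d\sqrt k$. We construct $f$ whose gain, conditional on $N$ for closeness, satisfies
\begin{equation}\label{eq:goal}
g\ge c_0-2\zeta+(1-\zeta)z|a|-\frac{z^2}{2\kappa}\qquad\text{for all }a .
\end{equation}

Suppose first that $z$ lies in a fixed interval $[z_0,z_1]\subset(0,\infty)$, so that $k\to\infty$. Let $b=b(z)$. Take $f=\log\cosh(bD/\sqrt k)$ for closeness, and $f=\log W$ with $\vartheta=b/\sqrt k$ for identity. In each case subtract the constant that makes $\E e^{\alpha f}=1$ at $\theta=0$. The gain is convex in $a$ by Lemma~\ref{lem:convex}(i). It converges pointwise to $g^b$ along any subsequence on which $b$ converges. For identity this is Lemma~\ref{lem:cell}(ii). For closeness it is the central limit theorem, with uniform integrability from Hoeffding's lemma. Lemma~\ref{lem:convex}(ii) and \eqref{eq:tan} now give \eqref{eq:goal}, even with $\zeta$ in place of $2\zeta$, once $k$ exceeds a constant $k_0$.

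For identity, $z=\kappa\sqrt{sx_i}$ always lies in such an interval. For closeness, choose $z_0$ and $z_1$ with $z_0^2\le2\kappa\zeta$ and $z_1^2(1/\kappa-1)/2\ge(1+1/\alpha)\log2$. Three ranges remain.
\begin{itemize}
\item If $z<z_0$ and $k\ge k_0$, use $b=b(z_0)$. The bound just proved, with $z_0$ in place of $z$, implies \eqref{eq:goal}.
\item If $k<k_0$, take $f=0$. Then \eqref{eq:goal} holds because $c_0\le0$ and $z|a|\le dk_0\to0$.
\item If $z>z_1$, use $b=z$. The inequalities $e^{|x|}/2\le\cosh x\le e^{|x|}$ and Hoeffding's lemma give $g\ge z|a|-z^2/2-(1+1/\alpha)\log2$. This implies \eqref{eq:goal}.
\end{itemize}

The right side of \eqref{eq:goal} equals $c_0-2\zeta+ky$, where $y=(1-\zeta)\kappa\bar d|\theta|-\kappa\bar d^{\,2}/2$. For identity, $k=\lambda$. For closeness, averaging over $N$ replaces $ky$ by $\lambda(1-e^{-\beta y})/\beta\ge\lambda(y-y^2)$, and $y^2\le d^2|\theta|+d^4$. In both cases \eqref{eq:tv} gives
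\[
\sum_ig_i\ge n\big(c_0-2\zeta+(1-\zeta)\kappa s-\kappa s/2-o(1)\big)=n\big(I_\alpha(s_*)-O(\zeta)-o(1)\big).
\]
Since $\Gamma\le1$, this completes the proof.\qed

\section{Technical lemmas}

\subsection{Duality for $\Gamma$}
Write $\mathcal H(v,\pi)=\E_\pi[2\rho u^2\gamma_v(\lambda)-\nu_v(\lambda)]$.

\begin{lemma}\label{lem:dual}
Fix $\zeta>0$. Suppose that $\rho\to0$, or $\rho\to\infty$, or $\rho$ is constant. There is a fixed weight sequence $v$ such that, eventually, $\mathcal H(v,\pi)\ge(1-O(\zeta))\Gamma(\rho)$ for all $\rho$-admissible $\pi$. Moreover $(\frac\rho{\rho+2})^2\le\Gamma(\rho)\le1$, and $\Gamma(\rho)\sim e\rho$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Let $\mathsf a_j=\E[u^2\poi_\lambda(j)]$ and $\mathsf b_j=\E[\lambda^2\poi_\lambda(j)]$. By Cauchy--Schwarz, $\mathcal V(\pi)\le\E[u^4/\lambda^2]<\infty$. Completing the square gives
\begin{equation}\label{eq:square}
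\mathcal H(v,\pi)=\rho^2\mathcal V(\pi)-\sum_j\mathsf b_j\Big(\frac{v_{j+2}}{j+2}-\frac{\rho\mathsf a_j}{\mathsf b_j}\Big)^2 .
\end{equation}
So $\inf_\pi\mathcal H(v,\pi)\le\Gamma(\rho)$ for every $v$. Cauchy--Schwarz also gives
\begin{equation}\label{eq:cs}
\mathcal H(v,\pi)\ge\frac{2\rho}{\E[1/\gamma_v(\lambda)]}-\E\nu_v(\lambda),
\end{equation}
with equality when $\E u=1$ and $u$ is proportional to $1/\gamma_v(\lambda)$.

\emph{Large $\rho$.} The point mass at $(\rho,1)$ shows $\Gamma\le1$. For $v\equiv x$ we have $\gamma_v\ge x/(\lambda+2)$ and $\nu_v\le x^2$, so $\mathcal H\ge2x\rho/(\rho+2)-x^2$. Taking $x=\rho/(\rho+2)$ gives the lower bound on $\Gamma$. Taking $x=1$ settles the case $\rho\to\infty$.

\emph{Small $\rho$.} Let $v_2=2e$ and $v_k=\zeta$ for $k\ge3$. Then
\[
\nu_v(\lambda)\le e^2\lambda^2e^{-\lambda}+\zeta^2\lambda\le(e+\zeta^2)\lambda .
\]
Also $\gamma_v\ge\max\{e^{1-\lambda},\zeta/(\lambda+2)\}$, so $1/\gamma_v\le1/e+3\lambda/\zeta$. By \eqref{eq:cs}, $\mathcal H\ge(e-\zeta^2-o(1))\rho$. For the converse, consider the admissible law
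\begin{equation}\label{eq:small}
(\lambda,u)=\begin{cases}(1,0)&\text{with probability }(1-\zeta)\rho,\\(\zeta\rho u_0,u_0)&\text{otherwise},\end{cases}\qquad u_0=\frac1{1-(1-\zeta)\rho}.
\end{equation}
It has $\mathsf a_j\le u_0(\zeta\rho u_0)^j/j!$ and $\mathsf b_j\ge(1-\zeta)\rho/(e\,j!)$. Hence $\rho^2\mathcal V\le(1+o(1))e\rho/(1-\zeta)$. As $\zeta$ is arbitrary, $\Gamma\sim e\rho$, and the case $\rho\to0$ follows.

\emph{Constant $\rho$.} For now allow all nonnegative sequences $v$, and define $\mathcal H$ by \eqref{eq:square}. For each admissible $\pi$, the set $\{v:\mathcal H(v,\pi)\ge(1-\zeta)\Gamma\}$ is closed and bounded in each coordinate. So it is compact in the product topology.

We use the minimax theorem of \citet{Sion}: minimum and supremum commute for a continuous function that is convex on a compact convex set and concave on a convex set. Apply it to the convex hull of finitely many admissible laws and to the finitely supported sequences $v$. By \eqref{eq:square}, the common value is at least $\Gamma$. Thus our compact sets have the finite intersection property, and some $v$ lies in all of them.

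For this $v$, the functions $\nu_v$ and $\gamma_v$ are finite. Take any finitely supported law of $\lambda>0$ with $\E\lambda\le\rho$. Giving it $u=0$ and mixing it equally with the atom $(\rho,2)$ shows that $\E\nu_v(\lambda)\le8\rho\gamma_v(\rho)=:C$. The equality case of \eqref{eq:cs} shows that
\begin{equation}\label{eq:Y}
2\rho/\E[1/\gamma_v]\ge Y:=\E\nu_v+(1-\zeta)\Gamma,\qquad Y\le C+1 .
\end{equation}

It remains to turn $v$ into a weight sequence. Put
\[
\tilde v_k=v_k\mathbf 1_{k\le k_2}+K\mathbf 1_{k\ge k_1}+\zeta',
\]
where $K$ is large, $\zeta'$ is small, and $k_1\ge\max(8,K^2\rho/\zeta'^2)$. Since $\nu_v=\E A_N$ and $\PP(N\ge k_1)\le\rho/k_1$, Minkowski's inequality gives $\sqrt{\E\nu_{\tilde v}}\le\sqrt{\E\nu_v}+2\zeta'$.

For $\lambda\ge2k_1$, the law $\poi_\lambda$ gives mass at least $1/2$ to $[\lambda/2,2\lambda]$, so $\gamma_{\tilde v}(\lambda)\ge K/(8\lambda)$. On $(0,2k_1]$ the series defining $\gamma_v$ converges uniformly, and the term $\zeta'$ contributes at least $\zeta'/(2k_1+2)$. So $\gamma_{\tilde v}\ge\gamma_v$ there if $k_2$ is large. Hence $\E[1/\gamma_{\tilde v}]\le\E[1/\gamma_v]+8\rho/K$. By \eqref{eq:cs} and \eqref{eq:Y},
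\[
\mathcal H(\tilde v,\pi)\ge\frac1{1/Y+4/K}-\big(\sqrt{\E\nu_v}+2\zeta'\big)^2\ge(1-2\zeta)\Gamma
\]
for $K$ large and $\zeta'$ small, uniformly in $\pi$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:info}}\label{app:info}
(i) We have $(\cosh^\alpha)''=\alpha\cosh^\alpha\cdot(1-(1-\alpha)\tanh^2)$. The heat equation then gives $I_\alpha'=h_\alpha/2$, with
\begin{equation}\label{eq:h}
h_\alpha(s)=\frac{\E[\cosh^\alpha(\sqrt sG)\tanh^2(\sqrt sG)]}{\E\cosh^\alpha(\sqrt sG)} .
\end{equation}
This is the mean of $\tanh^2x$ under the density proportional to $\cosh^\alpha(x)e^{-x^2/(2s)}$ on $x>0$. That family has monotone likelihood ratio in $s$ and in $\alpha$. So $h_\alpha$ increases in $s$, and $h_0\le h_\alpha\le h_1<1$. Both $h_0(s)$ and $h_1(s)$ are asymptotic to $s$ at zero and tend to $1$ at infinity. Integration gives the asymptotics of $I_\alpha$. Together with joint continuity in $(\alpha,s)$, they give the last assertion.

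(ii) The ratio $\Gamma(\rho)/\rho^2$ is an infimum over a set that grows with $\rho$. Next let $x<1$ and replace $\lambda$ by $x\lambda$. The sequences $(\mathsf a_j)$ and $(\mathsf b_j)$ become $\mathsf K\mathsf a$ and $x^2\mathsf K\mathsf b$, where $\mathsf K$ is the binomial thinning kernel. By Cauchy--Schwarz, $\sum_j(\mathsf K\mathsf a)_j^2/(\mathsf K\mathsf b)_j\le\sum_j\mathsf a_j^2/\mathsf b_j$. Hence $\Gamma(x\rho)\le\Gamma(\rho)$. The remaining claims are in Lemma~\ref{lem:dual}.

(iii) By (i), $I_\alpha\asymp\min(s,s^2)$ and $1\le sI_\alpha'/I_\alpha\le C$. By (ii), $\Gamma\asymp\min(1,\rho)$ and $1\le\Gamma(x\rho)/\Gamma(\rho)\le x^2$ for $x\ge1$. All the claims follow.\qed

\subsection{The likelihood ratio of one cell}
Consider a cell with a given $\lambda$. Let $\xi$ denote a mark under $H_1$: a fair sign for closeness, and the constant $1$ for identity. The likelihood ratio of the parameter $\vartheta$ against $0$ is
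\[
W_\vartheta=e^{-\lambda\vartheta\E\xi}\prod_{l\le N}(1+\vartheta\xi_l).
\]
Put $W=(W_\vartheta+W_{-\vartheta})/2$ and $b^2=\lambda\vartheta^2$. Let $\E_y$ denote expectation when $\theta=y\vartheta$.

\begin{lemma}\label{lem:cell}
Let $\vartheta\to0$, and fix $y\in\mathbb R$ and $r\in[-1,2]$.
\begin{enumerate}
\item[(i)] If $b\to0$, then $\log\E_yW^r=\frac{b^4}4\big(r(r-1)+2ry^2+o(1)\big)$.
\item[(ii)] If $b\to b_*\in(0,\infty)$, then under $\E_y$ the pair $\log W_{\pm\vartheta}$ converges to $\pm b_*(G+yb_*)-b_*^2/2$, in law and with all exponential moments. In particular $\E_yW^r\to\E\,w_{b_*}(G+yb_*)^r$.
\item[(iii)] For any $b$, we have $\log\E_0W_{\pm\vartheta}^r=(1+o(1))r(r-1)b^2/2$, $\E_0W_{\pm\vartheta}^2=e^{b^2}$ and $\E_0W^2=\cosh b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponential formula for Poisson processes reads
\[
\log\E_0\prod_iW_{\theta_i}^{r_i}=\lambda\,\E\Big[\prod_i(1+\theta_i\xi)^{r_i}-1-\sum_ir_i\theta_i\xi\Big].
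\]
Also $\E_y[\,\cdot\,]=\E_0[W_{y\vartheta}\,\cdot\,]$. Expanding to second order in $\vartheta$ proves (ii) and (iii).

For (i), let $m\le4$ be a nonnegative integer and $\sigma_1,\dots,\sigma_m$ independent fair signs. The formula gives $\E_yW^m=\E_\sigma e^\omega$, where $\E_\sigma\omega=0$ exactly and
\[
\omega=b^2\Big(y\sum_i\sigma_i+\sum_{i<i'}\sigma_i\sigma_{i'}+O(\vartheta)\Big).
\]
Hence $\E_yW^m=1+\frac{b^4}2\big(my^2+\binom m2\big)+o(b^4)$. Taking finite differences in $m$, the first, second and fourth moments of $W-1$ are $b^4y^2/2$, $b^4/2$ and $0$, up to $o(b^4)$. By Cauchy--Schwarz, $\E_y|W-1|^3=o(b^4)$. Now
\[
\Big|W^r-1-r(W-1)-\tbinom r2(W-1)^2\Big|\le C|W-1|^3+W^{-1}\mathbf 1_{W<1/2}.
\]
We have $W\ge\sqrt{W_\vartheta W_{-\vartheta}}=(1-\vartheta^2)^{N/2}$. So $W<1/2$ forces $N\ge\vartheta^{-2}$, and $W^{-1}\le2^N$. The last term therefore has expectation at most
\[
\sum_{k\ge\vartheta^{-2}}\frac{(4\lambda)^k}{k!}\le\sum_{k\ge\vartheta^{-2}}(4eb^2)^k=o(b^4).
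\]
This proves (i).
\end{proof}

\subsection{Convexity}
Both parts of the last lemma are standard; we include their proofs.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[(i)] Let $(\omega_j)$ be a positive, bounded, log-concave sequence. Then $\E\,\omega_X$ is log-concave in $x$, both when $X\sim\mathrm{Poi}(x)$ and when $X\sim\mathrm{Bin}(k,x)$.
\item[(ii)] Let $g_m$ be convex functions on intervals that exhaust $\mathbb R$. Suppose they converge pointwise to an even differentiable function $g$, and let $b\ge0$. Then, uniformly in $a$,
\[
g_m(a)\ge g(b)+g'(b)(|a|-b)-o(1)(1+|a|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X'\sim\mathrm{Poi}(x)$ in the first case and $X'\sim\mathrm{Bin}(k-1,x)$ in the second. Put $r=\E\,\omega_{X'+1}/\E\,\omega_{X'}$. This is the mean of the nonincreasing sequence $\omega_{j+1}/\omega_j$ under a law with monotone likelihood ratio in $x$. So $r$ is nonincreasing in $x$. The logarithmic derivative of $\E\,\omega_X$ is $r-1$ in the first case and $k(r-1)/(1+x(r-1))$ in the second. Both expressions increase with $r$ and do not increase with $x$.

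(ii) Use a supporting line of $g_m$ at $b$ for $a\ge0$, and at $-b$ for $a\le0$. By convexity their slopes lie between difference quotients of $g_m$, so they converge to $g'(b)$ and $-g'(b)$.
\end{proof}

\end{document}
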